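# CONDITIONALLY FREE CONVOLUTION BY INTEGRATION BY PARTS

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Bożejko, Leinert and Speicher that the conditionally free cumulants, and hence the conditionally free $R$-transform, linearize conditionally free convolution. The recursion which defines the cumulants is an integration by parts formula, and additivity follows by adding two such formulas. The argument is finite and linear. It needs no partitions, Hilbert spaces or inverse functions, and it does not presuppose the free case.

## 1. Introduction

In [BLS], Bożejko, Leinert and Speicher studied the conditionally free (c-free) convolution

$$(\mu,\nu)=(\mu_1,\nu_1)\boxplus(\mu_2,\nu_2)$$

of pairs of compactly supported probability measures. Their main result, Theorems 3.1, 5.1 and 5.2 of [BLS], has two parts. First, the free cumulants $r_n(\nu)$ and the c-free cumulants $R_n(\mu,\nu)$ are additive under this convolution. Second, the series $r(z)=\sum r_nz^{n-1}$ and $R(z)=\sum R_nz^{n-1}$ are tied to the Cauchy transforms $g$ of $\nu$ and $G$ of $\mu$ by

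$$g(z)=\frac1{z-r[g(z)]},\qquad G(z)=\frac1{z-R[g(z)]}.$$

For $\mu_i=\nu_i$ this is Voiculescu's theorem [Voi1]. We prove both parts starting from the definitions.

Our model is the classical case. The cumulants $\kappa_k$ of a random variable $X$ are the unique numbers such that

$$E[Xf(X)]=\sum_{k\ge1}\frac{\kappa_k}{(k-1)!}\,E[f^{(k-1)}(X)]$$

for all polynomials $f$ (compare [Bar]). Let $X=X_1+X_2$ with independent summands. The formula for $X_i$ extends to polynomials in both variables, with $\partial/\partial X_i$ as the derivative. On polynomials in $X$ the two partial derivatives coincide. Adding the two formulas therefore shows that cumulants add. We shall see that the same three steps work for c-free variables once the derivative is replaced by a suitable difference quotient.

Several proofs are known. The one in [BLS] builds a candidate functional from multilinear cumulants, checks that it is well defined, and identifies it with the c-free product; it relies on [Spe] for details and for the free case. Popa [Pop] gave a Fock space proof. The shortest proof we know is that of Arizmendi, Ballesteros and Torres-Ayala [ABT, Sect. 5], which follows Haagerup's method [Haa] (see also [Leh]). In that method one centers the resolvents of the two summands and couples their spectral parameters by inverting a power series. One then factors the resolvent of the sum, expands it in an infinite series of alternating products, and sums the expectations. Additivity of the cumulants is read off from the transforms at the end. None of these steps occurs below: we obtain additivity directly from the defining recursion and one elementary lemma.

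The tools themselves are not new. The free difference quotient, and its behaviour under freeness and on sums and resolvents, are due to Voiculescu [Voi2, Voi3]. Our Lemma 2.1 is a relative of his computation showing that a conjugate variable is unchanged when a free algebra is adjoined. Our operator $L$ is, up to reflection, the lowering operator of Anshelevich's free Appell polynomials, and the observation on end factors in Sect. 2 also appears in his paper [Ans]. For one state, a Stein identity involving the free cumulants is derived from the moment-cumulant formula in [Jek, Sect. 3]. Derivations are applied to c-free variables in [CLS], where the vanishing of mixed cumulants is taken from [BLS]. Our contribution is to use integration by parts to *prove* the linearization theorem. We have not found this argument in the literature, even in the free case.

In Sect. 2 we recall the c-free product and prove the lemma. In Sect. 3 we prove additivity, and show that the same argument gives the vanishing of mixed cumulants. In Sect. 4 we obtain the formulas for the transforms.

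## 2. The c-free product and difference quotients

By a *functional* on a unital complex algebra we mean a linear form with value $1$ at $1$. Positivity is never used.

Let $\mathcal A_i$ ($i\in I$) be algebras of non-commutative polynomials in disjoint sets of letters, and let $\mathcal A$ be the algebra of polynomials in all these letters. For the convolution, one letter in each $\mathcal A_i$ will suffice. Suppose that each $\mathcal A_i$ carries two functionals $\varphi_i,\psi_i$, and call $a\in\mathcal A_i$ *centered* if $\psi_i(a)=0$.

A product $a_1\cdots a_n$ with $a_j\in\mathcal A_{i(j)}$ is *alternating* if $i(j)\ne i(j+1)$ for all $j<n$. It is *elementary* if, in addition, all its factors are centered. We count $1$ as the elementary product of length $0$. Since $\mathcal A_i=\mathbb C1\oplus\ker\psi_i$, the elementary products span $\mathcal A$. The *c-free product* is the pair of functionals $(\varphi,\psi)$ on $\mathcal A$ which extend the $\varphi_i$ and the $\psi_i$ and satisfy

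$$\varphi(a_1\cdots a_n)=\varphi(a_1)\cdots\varphi(a_n),\qquad \psi(a_1\cdots a_n)=\psi(a_1)\cdots\psi(a_n)\tag{1}$$

on elementary products. The second product is of course $0$ for $n\ge1$. If $\varphi_i=\psi_i$ for all $i$, then $\varphi=\psi$.

Observe that *(1) remains true if the end factors $a_1$ and $a_n$ are not centered.* Indeed, both sides are linear in these factors, so we may take each of them to be centered or equal to $1$, and a factor $1$ at either end can be dropped.

**Definition.** For a letter $Y$, let $L_Y:\mathcal A\to\mathcal A$ be the linear map given on monomials $M$ by

$$L_YM=\sum_{M=UYV}\psi(U)\,V,$$

where the sum runs over the occurrences of $Y$ in $M$.

For example, $L_Y(YZY)=ZY+\psi(YZ)1$ for a letter $Z\neq Y$. In Voiculescu's notation, $L_Y=(\psi\otimes\mathrm{id})\partial_Y$. This operator lowers the degree and maps each $\mathcal A_i$ into itself.

**Lemma 2.1.** *Let $Y$ be a letter of $\mathcal A_i$. The algebra $\mathcal A$ is spanned by the products $pW$, where $p\in\mathcal A_i$ and $W=w_1\cdots w_n$ ($n\ge0$) is an elementary product which does not begin with a factor from $\mathcal A_i$. For these products,*

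$$\varphi(pW)=\varphi(p)\varphi(W)\qquad\text{and}\qquad L_Y(pW)=(L_Yp)\,W.$$

*Proof.* Every elementary product has the form $pW$, where $p$ is either its first factor or $1$. The formula for $\varphi$ is (1) with an arbitrary first factor.

In $L_Y(pW)$, the occurrences of $Y$ in $p$ contribute $(L_Yp)W$. Any other occurrence lies in a factor $w_j$ from $\mathcal A_i$, so $j\ge2$. The contribution of this factor is a finite sum of terms

$$\psi(p\,w_1\cdots w_{j-1}\,q)\;q'\,w_{j+1}\cdots w_n\qquad(q,q'\in\mathcal A_i).$$

The product $p\,w_1\cdots w_{j-1}\,q$ is alternating. Its inner factors are centered, and there is at least one of them. Hence $\psi$ vanishes on it. ∎

## 3. Algebraic description of the c-free convolution

Let $\mu,\nu$ be functionals on $\mathbb C[x]$, with moments $m_n(\mu)=\mu(x^n)$ and $m_n(\nu)=\nu(x^n)$. As in [BLS], the *c-free cumulants* $R_k=R_k(\mu,\nu)$ are defined by

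$$m_n(\mu)=\sum_{k=1}^n\ \sum_{\substack{l(1),\dots,l(k)\ge0\\ l(1)+\dots+l(k)=n-k}}R_k\,m_{l(1)}(\nu)\cdots m_{l(k-1)}(\nu)\,m_{l(k)}(\mu)\qquad(n\ge1),\tag{2}$$

and the *free cumulants* by $r_k(\nu)=R_k(\nu,\nu)$. The term $k=n$ is just $R_n$, so (2) has exactly one solution.

In one variable, the operator of Sect. 2 is

$$L_\nu x^n=\sum_{l=0}^{n-1}m_l(\nu)\,x^{n-1-l}.$$

Applying it $k-1$ times gives

$$L_\nu^{k-1}x^{n-1}=\sum_{l(1)+\dots+l(k)=n-k}m_{l(1)}(\nu)\cdots m_{l(k-1)}(\nu)\,x^{l(k)}.$$

Thus (2) says that *the $R_k(\mu,\nu)$ are the unique numbers for which*

$$\mu(xf)=\sum_{k\ge1}R_k\,\mu(L_\nu^{k-1}f)\qquad\text{for all }f\in\mathbb C[x].\tag{3}$$

This is our integration by parts formula. The sum is finite for each $f$.

Now take two pairs $(\mu_i,\nu_i)$, regarded as functionals on $\mathcal A_i=\mathbb C[X_i]$ ($i=1,2$). Let $(\varphi,\psi)$ be their c-free product and put $X=X_1+X_2$. The *c-free convolution* $(\mu,\nu)=(\mu_1,\nu_1)\boxplus(\mu_2,\nu_2)$ is defined by

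$$\mu(f)=\varphi(f(X)),\qquad \nu(f)=\psi(f(X)).$$

When compactly supported measures are identified with their moment functionals, this is the convolution of [BLS].

**Theorem 3.1.** *If $(\mu,\nu)=(\mu_1,\nu_1)\boxplus(\mu_2,\nu_2)$, then for all $k\ge1$*

$$R_k(\mu,\nu)=R_k(\mu_1,\nu_1)+R_k(\mu_2,\nu_2),\qquad r_k(\nu)=r_k(\nu_1)+r_k(\nu_2).$$

*Proof.* Write $L_i=L_{X_i}$. We first claim that

$$\varphi(X_iP)=\sum_{k\ge1}R_k(\mu_i,\nu_i)\,\varphi(L_i^{k-1}P)\qquad\text{for all }P\in\mathcal A.\tag{4}$$

For $P=p\in\mathcal A_i$, this is (3) for the pair $(\mu_i,\nu_i)$. By Lemma 2.1, replacing $p$ by $pW$ multiplies both sides by $\varphi(W)$. Since the products $pW$ span $\mathcal A$, (4) follows.

Next, each of the $n$ factors of $X^n$ contains the letter $X_i$ once, so

$$L_iX^n=\sum_{l=0}^{n-1}\psi(X^l)\,X^{n-1-l}.$$

Hence both $L_1$ and $L_2$ act as $L_\nu$ on polynomials in $X$. Put $P=f(X)$ in (4) and add the formulas for $i=1,2$:

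$$\mu(xf)=\sum_{k\ge1}\bigl(R_k(\mu_1,\nu_1)+R_k(\mu_2,\nu_2)\bigr)\,\mu(L_\nu^{k-1}f).$$

Uniqueness in (3) gives the assertion for $R_k$. The assertion for $r_k$ is the special case $\mu_i=\nu_i$. ∎

This completes the proof of additivity. The proof in [BLS] also describes the whole c-free product in terms of cumulants, and our argument recovers that description as well. For functionals $\varphi,\psi$ on any unital algebra $\mathcal B$, the multilinear cumulants are defined recursively by

$$\begin{aligned}\varphi(b_0b_1\cdots b_n)=\sum_{k=0}^n\ &\sum_{1\le l(1)<\dots<l(k)\le n}R_{k+1}[b_0,b_{l(1)},\dots,b_{l(k)}]\\ &\times\psi(b_1\cdots b_{l(1)-1})\cdots\psi(b_{l(k-1)+1}\cdots b_{l(k)-1})\,\varphi(b_{l(k)+1}\cdots b_n).\end{aligned}\tag{5}$$

The term $k=0$ is $R_1[b_0]\varphi(b_1\cdots b_n)$. The free cumulants $r_n[\,\cdots]$ are obtained by using the pair $(\psi,\psi)$.

**Theorem 3.2.** *Let $\mathcal B_i$ be unital subalgebras of $\mathcal B$ whose elementary products satisfy (1). If $b_j\in\mathcal B_{i(j)}$ and the indices $i(j)$ are not all equal, then*

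$$R_n[b_1,\dots,b_n]=r_n[b_1,\dots,b_n]=0.$$

*Proof.* Replace each $b_j$ by a letter of $\mathcal A_{i(j)}$, and pull $\varphi$ and $\psi$ back to $\mathcal A$. This preserves (1) and the cumulants. For letters, (5) reads

$$\varphi(Y_0P)=\sum_{k\ge0}\ \sum_{Y_1,\dots,Y_k}R_{k+1}[Y_0,\dots,Y_k]\,\varphi(L_{Y_k}\cdots L_{Y_1}P)\qquad(P\in\mathcal A),\tag{6}$$

where $Y_1,\dots,Y_k$ run through all letters. Like (5), these equations determine their coefficients recursively.

Let $Y_0$ be a letter of $\mathcal A_i$. For $P\in\mathcal A_i$, the sum in (6) may be restricted to letters of $\mathcal A_i$. By Lemma 2.1 the restricted formula extends to all $P\in\mathcal A$, exactly as (4) did. So (6) still holds if all mixed cumulants are replaced by $0$, and by uniqueness they are $0$. For $r_n$, apply this to $(\psi,\psi)$. ∎

**Remarks.** 1) The cumulants determine the functionals. Hence the c-free product is the only extension of the pairs $(\varphi_i,\psi_i)$ whose mixed cumulants vanish.

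2) Iterating (2) expresses $m_n(\mu)$ as the sum over non-crossing partitions in [BLS], with a factor $R_{|V|}$ for each outer block $V$ and $r_{|V|}$ for each inner one. Conversely, (2) is that sum sorted by the block containing $1$. The proofs above do not use this description.

## 4. Analytic description of the c-free convolution

We keep the notation of [BLS]. For a pair $(\mu,\nu)$ put

$$A(z)=\sum_{n\ge1}r_n(\nu)z^n,\qquad B(z)=\sum_{n\ge0}m_n(\nu)z^n,$$

$$C(z)=\sum_{n\ge1}R_n(\mu,\nu)z^n,\qquad D(z)=\sum_{n\ge0}m_n(\mu)z^n,$$

and

$$r(z)=\frac{A(z)}z,\qquad R(z)=\frac{C(z)}z,\qquad g(z)=\frac{B(1/z)}z,\qquad G(z)=\frac{D(1/z)}z.$$

By Theorem 3.1, the series $A$, $C$, $r$ and $R$ are additive under c-free convolution. Their relation to the moments follows by evaluating (3) on an eigenvector of $L_\nu$.

**Theorem 4.1.** *As formal series,*

$$C[zB(z)]\,D(z)=(D(z)-1)B(z),\qquad A[zB(z)]+1=B(z),\qquad B\Bigl[\frac z{1+A(z)}\Bigr]=1+A(z),$$

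*and*

$$G(z)=\frac1{z-R[g(z)]},\qquad g(z)=\frac1{z-r[g(z)]},\qquad g[r(z)+z^{-1}]=z.$$

*If $\mu$ and $\nu$ are compactly supported probability measures, then $r$ and $R$ converge near $0$. The identities then hold between analytic functions, for large $|z|$ in the fourth and fifth, and for small $|z|\neq0$ in the others.*

*Proof.* Let $e=\sum_{n\ge0}z^nx^n$. By the definition of $L_\nu$,

$$L_\nu e=zB(z)\,e.$$

Also $\mu(e)=D(z)$ and $z\,\mu(xe)=D(z)-1$. So (3), applied to $e$ coefficient by coefficient, gives

$$D(z)-1=z\,R[zB(z)]\,D(z).\tag{7}$$

Multiplying (7) by $B(z)$ gives the first identity. Replacing $z$ by $1/z$ in (7) gives $zG(z)-1=R[g(z)]G(z)$, which is the fourth. The second and fifth are the cases $\mu=\nu$ of these two.

The substitution $u=zB(z)$ is invertible. By the second identity, $B(z)=1+A(u)$, so $z=u/(1+A(u))$. This gives the third identity in the variable $u$. The sixth is the third rewritten in terms of $g$ and $r$.

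For compactly supported measures, $B$ and $D$ are analytic near $0$ and equal to $1$ there at $z=0$. Hence $z\mapsto zB(z)$ has an analytic local inverse. By (7), $R$ is the composition of the analytic function $(D(z)-1)/(zD(z))$ with this inverse, so it converges near $0$. Taking $\mu=\nu$ gives the same for $r$. ∎

**Examples.** 1) The c-free Gaussian pair of [BLS] has $R(z)=\alpha^2z$ and $r(z)=\beta^2z$. Formula (3) and Theorem 4.1 become

$$\mu(xf)=\alpha^2\mu(L_\nu f),\qquad G(z)=\frac1{z-\alpha^2g(z)}.$$

The first equation is the c-free counterpart of Gaussian integration by parts.

2) The c-free Poisson pair has $R_k=\alpha$ and $r_k=\beta$ for all $k$. Applied to $f-L_\nu f$, the sum in (3) telescopes, and we obtain

$$\mu\bigl(x(f-L_\nu f)\bigr)=\alpha\,\mu(f),\qquad G(z)=\frac1{z-\alpha/(1-g(z))}.$$
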